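\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\Gm}{\mathbb G_{\mathrm m}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gal}{Gal}
\renewcommand{\arraystretch}{1.3}

\title{Arithmetic of the elliptic surfaces $y^2=x^3+At^n+Bt^m$}
\author{Claude}
\date{Autonomous unpublished manuscript}

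\begin{document}

\begin{abstract}
For all non-zero rational numbers $A,B$ and all integers $n\neq m$, we give the rank and generators of the Mordell--Weil group of $y^2=x^3+At^n+Bt^m$ over $\Q(t)$. The largest rank that occurs is $4$. The case $(n,m)=(6,0)$, where the largest rank is $3$, is due to Desjardins and Naskr\k{e}cki. We also give a formula for the rank over $k(t)$ for every field $k\subset\C$.

We then pass to arbitrary equations with four monomials. A non-constant elliptic curve over $\Q(t)$ defined by such an equation has rank at most $5$, and this bound is attained. This is the arithmetic counterpart of Heijne's bound $68$ over $\C(t)$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection*{Elliptic Delsarte surfaces}
A Delsarte surface is a surface defined by a sum of four monomials. Let $A,B$ be non-zero constants, let $n,m\in\Z$, and put
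\[U=At^n,\qquad V=Bt^m.\]
There are three short Weierstrass equations with four terms:
\begin{align*}
E_1&:\ y^2=x^3+U+V &&(n\neq m),\\
E_2&:\ y^2=x^3+Ux+V &&(3n\neq 2m),\\
E_3&:\ y^2=x^3+(U+V)x &&(n\neq m).
\end{align*}
Over $\C$ the coefficients can be scaled away, and the rank depends only on the exponents. Over $\Q$ it depends on $A$ and $B$. For $y^2=x^3+At^6+B$, which comes from a del Pezzo surface of degree $1$, Desjardins and Naskr\k{e}cki \cite[Theorem 1.1]{DN} proved that the rank over $\Q(t)$ is at most $3$, and they found generators. We remove the restriction on the exponents. For the rank bound we also remove the restriction on the shape of the equation.

\subsection*{Main theorem}
Let $\omega=e^{2\pi i/3}$. The ring $\cO=\Z[\omega]$ acts on $E_1$ by $\omega(x,y)=(\omega x,y)$, and we put $\theta=1+2\omega=\sqrt{-3}$. Call $f\in\Q(t)^\times$ a \emph{quasi-square} if $f$ or $-3f$ is a square in $\Q(t)$.

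Let $A,B\in\Q^\times$ and fix a square root $w$ of $V$. Table \ref{tab:points} lists three points $P,Q,R$ of $E_1$, each with a condition. Interchanging $U$ and $V$, and replacing $w$ by a square root $w'$ of $U$, gives three more points $P',Q',R'$ with their conditions. Let $\cS$ be the set of those among the six whose condition holds.

\begin{table}[ht]
\centering
\begin{tabular}{c|l|l}
 & Condition (with $a,b,c\in\Q(t)$) & Coordinates\\ \hline
$P$ & $V$ quasi-square, $U=a^3$ & $(-a,\ -w)$\\
$Q$ & $V$ quasi-square, $4UV=b^3$ & $(U/b,\ w+U/(2w))$\\
$R$ & $V$ quasi-square, $432UV^2=c^9$ & $(p^2+2pq+4q^2,\ p^3+3p^2q+12pq^2-8q^3)$
\end{tabular}
\medskip
\caption{Points of $E_1$. In the last row $p=-2w/c$ and $q=c^2/(12w)$.}\label{tab:points}
\end{table}

For $X\in\cS\cap\{P,Q,R\}$ put $\widetilde X=X$ if $V$ is a square, and $\widetilde X=\theta X$ if $-3V$ is a square. For the primed points use $U$ in place of $V$.

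\begin{theorem}\label{thm:main}
Let $A,B\in\Q^\times$ and $n\neq m$. The group $E_1(\Q(t))$ is free of rank $\#\cS$. It is generated by
\begin{enumerate}
\item the points $\widetilde X$ with $X\in\cS$;
\item the points $\frac13(\widetilde X-\widetilde Y)$ with $X,Y\in\cS\cap\{P,Q,R\}$, if $-3V$ is a square;
\item the points $\frac13(\widetilde X-\widetilde Y)$ with $X,Y\in\cS\cap\{P',Q',R'\}$, if $-3U$ is a square;
\item the point $\frac12(\widetilde Q+\widetilde{Q'})$, if $Q,Q'\in\cS$.
\end{enumerate}
The rank is at most $4$. It equals $4$ if and only if, possibly after interchanging $U$ and $V$, both are quasi-squares, $U$ is a cube and $432UV^2$ is a ninth power.
\end{theorem}

\begin{remark}
To find $\cS$ one needs only $n$ and $m$ modulo $18$ and a bounded number of perfect power tests. For $y^2=x^3+At^n+B$, the bound $3$ of \cite{DN} holds for all $A,B$ exactly when $18\nmid n$.
\end{remark}

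The rank is obtained from a formula that holds over any subfield of $\C$. Table \ref{tab:orbits} attaches to each $E_j$ a finite list of quadruples $\alpha=(\alpha_0,\dots,\alpha_3)$ of rational numbers in $(0,1)$. Let $N$ be the least common denominator of $\alpha$, let $\zeta_N=e^{2\pi i/N}$, and put
\[
g(\alpha)=\frac{\Gamma(\alpha_0)\Gamma(\alpha_1)\Gamma(\alpha_2)\Gamma(\alpha_3)}{(2\pi)^2},\qquad
\kappa(\alpha)=i\,g(\alpha)A^{-\alpha_2}B^{-\alpha_3}.
\]
The number $\kappa(\alpha)$ is defined up to an $N$-th root of unity.

\begin{theorem}\label{thm:field}
Let $k\subset\C$ be a field, let $A,B\in k^\times$, and let $E$ be one of $E_1,E_2,E_3$. Then
\[\rk E(k(t))=\varepsilon+\sum_\alpha\,[k\cap\Q(\zeta_N):\Q].\]
The sum is over the quadruples listed for $E$ such that $n\alpha_2+m\alpha_3\in\Z$ and $\kappa(\alpha)\in k(\zeta_N)$. Here $\varepsilon=1$ if $E=E_2$ and $V$ is a square in $k(t)$, and $\varepsilon=0$ otherwise.
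\end{theorem}

An elliptic curve over $\Q(t)$ is called \emph{non-constant} if it is not isomorphic over $\Qb(t)$ to a curve defined over $\Qb$.

\begin{theorem}\label{thm:four}
Let $F\in\Q[t,x,y]$ be a sum of four monomials, with arbitrary rational coefficients. Suppose that $F=0$ defines in $\Gm^2$ a geometrically integral curve of geometric genus one over $\Q(t)$, whose Jacobian $J$ is non-constant. Then
\[\rk J(\Q(t))\leq5.\]
Equality holds for $y^2=x^3-2^{28}t^{70}x+1$.
\end{theorem}

\subsection*{Motivation and method}
The curves $E_1$ and $E_2$ reach the ranks $68$ and $56$ over $\C(t)$. It is natural to ask how much of this can be made rational by a good choice of coefficients. The answers are $4$ and $5$, so the order of the two families is reversed.

The surfaces are in general not rational, and the $240$ lines used in \cite{DN} are no longer available. We follow Shioda \cite{Sh86} and cover them by Fermat surfaces. The geometric Mordell--Weil group then splits according to orbits of characters. As in Deligne \cite[\S7]{De}, the Galois action on each piece is read off from a period, which is $\kappa(\alpha)$. The main step is to show that several of the large pieces have no rational point for any $A,B\in\Q^\times$, and that the conditions for the others cannot all hold together. No step uses a computer.

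\subsection*{Contents of the paper}
Section \ref{sec:previous} reviews earlier work and gives examples. Section \ref{sec:orbits} lists the orbits and evaluates $g(\alpha)$. Theorems \ref{thm:field} and \ref{thm:main} are proved in Section \ref{sec:proof}, and Theorem \ref{thm:four} in Section \ref{sec:four}.

\section{Previous results and new examples}\label{sec:previous}

\subsection{The geometric rank}
We use the following result. The first two bounds are due to Shioda \cite{Sh92,Sh86}. All three are in Heijne's table \cite{He}, as the families $1a$, $1b$ and $2a$.

\begin{theorem}[Shioda, Heijne]\label{thm:geom}
For every $n\geq1$, the ranks over $\C(t)$ of
\[y^2=x^3+t^n+1,\qquad y^2=x^3+t^nx+1,\qquad y^2=x^3+(t^n+1)x\]
are at most $68$, $56$ and $24$, respectively.
\end{theorem}

Heijne also proved that $68$ is the maximum over all elliptic Delsarte surfaces. The sections of $y^2=x^3+t^{360}+1$ were studied by Chahal, Meijer and Top \cite{CMT}, and their field of definition by Salami \cite{Sa} and by Butler and Elsenhans \cite{BE}.

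\subsection{The rank over $\Q(t)$}
Bremner \cite{Br} treated $y^2=x^3+f(t)$ with $\deg f\leq3$. After \cite{DN}, Kloosterman \cite{Kl} gave a short proof of the rank formula for $f=At^6+B$, by splitting the group into four pieces. These pieces are spanned by our $P,Q,P',Q'$, which in that case already appear in \cite{DN}. Bao \cite{Bao} found the rank, and generators up to finite index, for $f=At^6+Bt^3+C$. That equation has five terms and is not covered by our theorems. Butler and Elsenhans \cite{BE} give an algorithm for any single rational elliptic surface. All these results concern rational surfaces. Beyond that range, Pearson \cite{Pe} determined the rank over $\Q(t)$ of the one curve $y^2=x^3+t^{360}+1$.

The Galois action on the cohomology of a diagonal surface is classically described by Jacobi sums; see \cite[\S7]{De} and \cite{GS}. Proposition \ref{prop:period} is a version of Deligne's description by Gamma values, with the coefficients kept in.

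\subsection{Examples of maximal rank}
\begin{example}
By Theorem \ref{thm:main}, the curve $y^2=x^3+6^6t^{18}+16$ has rank $4$ over $\Q(t)$. A basis is
\[
(-36t^6,\,4),\quad(\pm12t^3,\,216t^9\pm4),\quad
\Bigl(\frac4{9t^4}-4t^2+36t^8,\ -\frac8{27t^6}+4-72t^6-216t^{12}\Bigr).
\]
The two middle points are, up to sign, $\frac12(Q\pm Q')$. The last one is $R$.
\end{example}

\begin{example}
With $r=4t^5$, the curve of rank $5$ in Theorem \ref{thm:four} is $y^2=x^3-r^{14}x+1$. Among its points are
\[
(0,1),\quad(r^{-14},r^{-21}),\quad(-1,r^7),\quad(-2^6t^{14},\,1-2^{17}t^{42}),\quad(r^{-2}-r^4,\ r^9-r^3+r^{-3}).
\]
\end{example}

\section{The orbits of characters}\label{sec:orbits}

In this section $k\subset\C$, $A,B\in k^\times$ and $G_k=\Gal(\bar k/k)$. Let $E$ be one of $E_1,E_2,E_3$, and write its equation as $f_0=f_1+Af_2+Bf_3$ with
\[f_0=y^2,\quad f_1=x^3,\quad f_2=t^nx^{\epsilon_2},\quad f_3=t^mx^{\epsilon_3}.\]
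Thus $(\epsilon_2,\epsilon_3)$ is $(0,0)$, $(1,0)$ or $(1,1)$.

\subsection{Decomposition of the Mordell--Weil group}
Write $\langle\cdot\rangle$ for the fractional part. An element $\alpha\in(\Q/\Z)^4$ of order $N$ is a \emph{Hodge character} if its entries are non-zero and $\sum_j\langle u\alpha_j\rangle=2$ for all $u$ prime to $N$. Its \emph{orbit} consists of these $\varphi(N)$ multiples $u\alpha$. We identify the entries with their representatives in $(0,1)$. We say that $\alpha$ \emph{belongs to} $E$ if
\[2\alpha_0\in\Z,\qquad 3\alpha_1+\epsilon_2\alpha_2+\epsilon_3\alpha_3\in\Z,\]
and that it is \emph{admissible} if moreover $n\alpha_2+m\alpha_3\in\Z$.

Consider the surface
\[\cF:\ X_0^M=X_1^M+AX_2^M+BX_3^M,\]
with $\mu_M^3$ acting on the coordinates $Y_j=X_j/X_0$. A quadruple $\alpha$ with $M\alpha=0$ and $\sum\alpha_j=0$ in $\Q/\Z$ defines the character by which $\mu_M^3$ acts on $Y^\alpha=\prod_{j=1}^3Y_j^{M\alpha_j}$. The primitive part of $H^2(\cF,\C)$ is a sum of eigenlines, one for each such $\alpha$ with non-zero entries. The line of $\alpha$ has type $(1,1)$ exactly when $\sum\langle\alpha_j\rangle=2$; see \cite[\S7]{De}, \cite{Sh86}.

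By the Lefschetz theorem, the quotient of $\Pic(\cF_{\bar k})\otimes\Q$ by the hyperplane class is therefore a direct sum of spaces $W_\alpha$, one for each orbit of Hodge characters killed by $M$. The action of $\mu_M^3$ makes $W_\alpha$ a one-dimensional vector space over $\Q(\zeta_N)$, and $G_k$ acts on it semilinearly.

\begin{proposition}\label{prop:dec}
For a suitable $M$ there is an isomorphism of $G_k$-modules
\[E(\bar k(t))\otimes\Q\cong W_0\oplus\bigoplus_\alpha W_\alpha,\]
where $\alpha$ runs over the orbits of admissible Hodge characters. If $E=E_2$ and $m$ is even, then $W_0$ is the line spanned by $(0,\sqrt V)$. Otherwise $W_0=0$.
\end{proposition}

\begin{proof}
Let $S$ be the surface cut out by the equation of $E$ in the torus $T$ with coordinates $x,y,t$. The hypothesis on $n,m$ says that $(f_1/f_0,f_2/f_0,f_3/f_0):T\to\Gm^3$ is an isogeny. So for some $M$ there is an isogeny $\Gm^3\to T$ under which $f_j/f_0$ becomes $Y_j^M$. Let $H\subset\mu_M^3$ be its kernel. Then $S=\cF^\circ/H$, where $\cF^\circ$ is the complement in $\cF$ of the four curves $X_j=0$. These curves are irreducible hyperplane sections. Hence $\Pic(S_{\bar k})\otimes\Q$ is the sum of the $W_\alpha$ on which $H$ acts trivially. Now $H$ acts trivially exactly when $Y^\alpha=\prod(f_j/f_0)^{\alpha_j}$ has integral exponents in $x,y,t$, that is, when $\alpha$ is admissible.

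The fibres of $t:S\to\Gm$ are open parts of Weierstrass cubics. They are integral and principal, so $\Pic(S_{\bar k})$ is the Picard group of the generic fibre. This is $E(\bar k(t))$ modulo the traces of the closed points with $xy=0$. All such points are torsion, except for $(0,\pm\sqrt V)$ on $E_2$. If $m$ is odd, these two points are conjugate and their trace is zero.

It remains to see that $(0,\sqrt V)$ has infinite order on $E_2$. After rescaling over an extension, it is the point $(0,1)$ on $y^2=x^3+ux+1$ with $u$ transcendental. At $u=1$ its double is $(1/4,-9/8)$, which is not torsion by the Nagell--Lutz theorem. The proposition follows, since $G_k$ acts through a finite quotient.
\end{proof}

\subsection{The list of orbits}
Put $r=6$ for $E_1$ and $r=4$ for $E_3$. Adding up fractional parts gives the following two criteria.
\begin{itemize}
\item[(H1)] Up to sign, a character that belongs to $E_1$ or $E_3$ has the form $(\frac12,\frac12-\frac1r,\beta,\frac1r-\beta)$. It is a Hodge character if and only if $\langle u\beta\rangle>1/r$ for all $u\equiv1\pmod r$ prime to $N$.
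\item[(H2)] A character that belongs to $E_2$ has the form $(\frac12,\beta,-3\beta,2\beta+\frac12)$. It is a Hodge character if and only if $\beta\neq0$ and $\langle u\beta\rangle\notin[\frac14,\frac13]$ for all $u$ prime to $N$.
\end{itemize}
We write $(a_0,a_1,a_2,a_3)_N$ for $(a_0/N,\dots,a_3/N)$.

\begin{table}[ht]
\centering
\begin{tabular}{c|l}
$E_1$ & $(3,2,4,3)_6^*$,\ $(3,2,2,5)_6^*$,\ $(6,4,9,5)_{12}^*$,\ $(9,6,10,11)_{18}^*$,\\
 & $(12,8,11,17)_{24}$,\ $(15,10,24,11)_{30}^*$,\ $(30,20,11,59)_{60}$\\ \hline
$E_2$ & $(1,1,1,1)_2$,\ $(3,1,3,5)_6$,\ $(4,1,5,6)_8$,\ $(5,2,4,9)_{10}$,\ $(6,5,9,4)_{12}$,\ $(7,1,11,9)_{14}$,\\
 & $(9,10,6,11)_{18}$,\ $(10,7,19,4)_{20}$,\ $(15,1,27,17)_{30}$,\ $(21,2,36,25)_{42}$\\ \hline
$E_3$ & $(2,1,2,3)_4^*$,\ $(4,2,3,7)_8$,\ $(6,9,4,5)_{12}^*$,\ $(12,6,7,23)_{24}$
\end{tabular}
\medskip
\caption{The orbits. A star means that the list also contains the quadruple with the last two entries interchanged.}\label{tab:orbits}
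\end{table}

\begin{proposition}\label{prop:list}
Table \ref{tab:orbits} contains exactly one element of each orbit of Hodge characters that belong to $E$.
\end{proposition}

\begin{proof}
The listed quadruples satisfy (H1) or (H2) and lie in distinct orbits. The sums of $\varphi(N)$ over the three lists are
\begin{gather*}
2(2+2+4+6+8)+8+16=68,\\
1+2+4+4+4+6+6+8+8+12=55,\qquad 2(2+4)+4+8=24.
\end{gather*}
Suppose that there is a further orbit. Take $A=B=1$, $m=0$ and $n$ so divisible that this orbit and all the listed ones are admissible. Then Proposition \ref{prop:dec}, with $W_0\neq0$ in the case of $E_2$, contradicts Theorem \ref{thm:geom}.
\end{proof}

\subsection{The Gamma values}
Put $s(x)=2\sin\pi x$. For a fixed $N$ write $[j]=\Gamma(j/N)/\sqrt{2\pi}$. The reflection formula reads $[j][N-j]=1/s(j/N)$. For $\ell\mid N$, the multiplication formula of Gauss reads
\[D_\ell(j):\qquad\prod_{h=0}^{\ell-1}\,[j+hN/\ell]=\ell^{\,1/2-\ell j/N}\,[\ell j].\]
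Evaluations of the following kind are classical; compare \cite{Vi}.

\begin{table}[ht]
\centering\footnotesize
\begin{tabular}{l|l|l}
$\alpha$ & Value of $g(\alpha)$ & Relations\\ \hline
$(1,1,1,1)_2$ & $1/4$ & \\
$(3,2,4,3)_6$ & $1/(2\sqrt3)$ & \\
$(3,1,3,5)_6$ & $1/2$ & \\
$(3,2,2,5)_6$ & $2^{-2/3}/\sqrt3$ & $D_2(2)$\\
$(4,1,5,6)_8$ & $2^{-3/4}$ & $D_2(1)$\\
$(5,2,4,9)_{10}$ & $2^{-4/5}/s(\frac15)$ & $D_2(4)$\\
$(7,1,11,9)_{14}$ & $1$ & $D_2(1)D_2(2)D_2(4)$\\
$(9,6,10,11)_{18}$ & $2^{-2/9}3^{-2/3}s(\frac19)$ & $D_2(2)D_3(4)$\\
$(15,1,27,17)_{30}$ & $3^{1/10}s(\frac7{15})$ & $D_2(1)D_2(2)D_2(12)D_3(4)$\\ \hline
$(6,4,9,5)_{12}$ & $g_{12}^2=2^{-2}3^{-1/4}s(\frac1{12})$ & $D_2(4)D_2(5)D_3(1)$\\
$(10,7,19,4)_{20}$ & $g_{20}^2=2^{-9/5}5^{-1/4}s(\frac3{20})s(\frac9{20})/s(\frac15)$ & $D_2(4)D_2(7)D_2(8)D_2(9)D_5(3)$\\
$(12,8,11,17)_{24}$ & $g_{24}=2^{-1/6}3^{1/8}s(\frac18)s(\frac5{24})\,g_{12}$ & $D_2(5)D_2(9)D_3(3)$\\
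$(15,10,24,11)_{30}$ & $g_{30}^2=2^{-22/15}3^{-1/10}5^{-1/6}$ & $D_2(11)^2D_3(2)D_3(4)D_5(4)$\\
 & $\qquad\times\,s(\frac2{15})^2s(\frac1{15})s(\frac7{15})/s(\frac15)$ & \\
$(21,2,36,25)_{42}$ & $g_{42}^2=2^{-8/21}3^{1/14}7^{1/6}$ & $D_2(4)^2D_3(2)D_3(8)D_3(10)D_7(2)$\\
 & $\qquad\times\,s(\frac2{21})^2s(\frac5{21})s(\frac8{21})s(\frac{10}{21})/s(\frac17)$ & \\
$(30,20,11,59)_{60}$ & $g_{60}=2^{19/30}3^{-9/20}g_{20}\,g_{30}\,s(\frac1{20})s(\frac15)/s(\frac1{60})$ & $D_2(11)/D_3(1)$
\end{tabular}
\medskip
\caption{Gamma values. In the last six rows $g(\alpha)$ is denoted by $g_N$.}\label{tab:gamma}
\end{table}

\begin{lemma}\label{lem:gamma}
The values of $g(\alpha)$ are as in Table \ref{tab:gamma}.
\end{lemma}

\begin{proof}
In each row, multiply the indicated relations, cancel common factors and apply the reflection formula. For example, the relations for $N=12$ are
\[[4][10]=2^{-1/6}[8],\qquad[5][11]=2^{-1/3}[10],\qquad[1][5][9]=3^{1/4}[3].\]
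Their product, multiplied by $[4][9]$, gives
\[([4][5][9])^2\,[1][11]=2^{-1/2}3^{1/4}\,[3][9]\,[4][8].\]
Now use $[1][11]=1/s(\frac1{12})$, $[3][9]=2^{-1/2}$, $[4][8]=3^{-1/2}$ and $[6]^2=\frac12$. For $N=60$ one also inserts the factor $s(\frac15)[12][48]=1$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\subsection{The Galois modules}
Throughout, $L=\Q(\zeta_N)$.

\begin{lemma}\label{lem:semi}
Let $W$ be a one-dimensional $L$-vector space with a semilinear action of $G_k$. If $G_{kL}$ acts trivially, then $\dim_\Q W^{G_k}=[k\cap L:\Q]$. Otherwise $W^{G_k}=0$.
\end{lemma}

\begin{proof}
The group $G_{kL}$ acts by scalars, which proves the second claim. If it acts trivially, then $W$ carries a semilinear action of $\Gal(kL/k)=\Gal(L/k\cap L)$. By Hilbert's Theorem 90 the invariants form a line over $k\cap L$.
\end{proof}

\begin{proposition}\label{prop:period}
Let $\alpha$ be an admissible Hodge character. Then $G_{kL}$ acts trivially on $W_\alpha$ if and only if $\kappa(\alpha)\in kL$.
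\end{proposition}

\begin{proof}
Let $\cF_0\subset\cF$ be the affine surface $X_0\neq0$. The diagonal subgroup $\mu_M\subset\mu_M^3$ fixes the curve $X_0=0$ pointwise, and $\alpha$ is non-trivial on this subgroup because $\alpha_0\neq0$. By the Gysin sequence, restriction identifies the $\alpha$-eigenspaces of $H^2(\cF)$ and $H^2(\cF_0)$.

Put $z_1=Y_1^M$, $z_2=AY_2^M$, $z_3=BY_3^M$, so that $z_1+z_2+z_3=1$. The form
\[\eta=Y^\alpha\,\frac{dz_1\wedge dz_2}{z_1z_2z_3}\]
is regular on $\cF_0$, is defined over $k$, and has character $\alpha$. Lift the triangle $z_1,z_2,z_3\geq0$ to a chain $\Sigma$ on $\cF_0(\C)$, and let $\delta_j$ multiply $Y_j$ by $\zeta_M$. Each side of $\Sigma$ is fixed by one $\delta_j$, so $(1-\delta_1)(1-\delta_2)(1-\delta_3)\Sigma$ is a cycle. By Dirichlet's integral, the period of $\eta$ on this cycle is
\[
\prod_{j=1}^3(1-e^{2\pi i\alpha_j})\cdot A^{-\alpha_2}B^{-\alpha_3}\,\frac{\Gamma(\alpha_1)\Gamma(\alpha_2)\Gamma(\alpha_3)}{\Gamma(\alpha_1+\alpha_2+\alpha_3)}.
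\]
Since $\alpha_0=\frac12$, the denominator is $\Gamma(\frac32)=\pi/(2\Gamma(\alpha_0))$. So the period lies in $2\pi i\,\kappa(\alpha)L^\times$. In particular $[\eta]$ spans the $\alpha$-eigenspace.

Let $\xi$ span the $\alpha$-eigenline of $W_\alpha\otimes_\Q L$. The group $G_{kL}$ acts on $\xi$ by a character $\psi$, and $\psi=1$ exactly when the action on $W_\alpha$ is trivial. Extend the first Chern class in algebraic de Rham cohomology $L$-linearly. On $\cF_0$ we get $c_1(\xi)=\lambda[\eta]$ with $\lambda\in\bar k^\times$. Since $c_1$ is Galois equivariant, $\sigma(\lambda)=\psi(\sigma)\lambda$ for $\sigma\in G_{kL}$. Thus $\psi=1$ if and only if $\lambda\in kL$. Finally, the periods of $c_1(\xi)$ lie in $2\pi iL$, so $\lambda\kappa(\alpha)\in L^\times$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:field}]
Take invariants in Proposition \ref{prop:dec}. The space $W_0$ contributes $\varepsilon$. The other terms are given by Proposition \ref{prop:list}, Lemma \ref{lem:semi} and Proposition \ref{prop:period}.
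\end{proof}

\subsection{Deciding the rank over $\Q(t)$}
From now on $A,B\in\Q^\times$. We say that an orbit \emph{contributes} if it is admissible and $\kappa(\alpha)\in L$. Each such orbit adds $1$ to the rank.

\begin{proposition}\label{prop:never}
Suppose that $\alpha$ is a permutation of one of the last six quadruples of Table \ref{tab:gamma}. Then $\kappa(\alpha)\notin L$ for all $A,B\in\Q^\times$.
\end{proposition}

\begin{proof}
Up to a root of unity, $\kappa=\kappa(\alpha)$ equals $g_N\rho$, where $\rho>0$ and $\rho^N\in\Q$. Suppose that $\kappa\in L$. For a prime $\ell$ let $v_\ell$ be a valuation on $\Qb$ with $v_\ell(\ell)=1$. If $x$ has denominator $d>1$, then $v_\ell(s(x))$ is $1/\varphi(d)$ when $d$ is a power of $\ell$, and is $0$ otherwise.

\emph{The cases $N=12,30,42,60$.} Table \ref{tab:gamma} gives
\[v_3(g_{12})=-\tfrac18,\qquad v_3(g_{30})=-\tfrac1{20},\qquad v_3(g_{42})=\tfrac1{28},\qquad v_5(g_{60})=-\tfrac5{24}.\]
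None of these lies in $\frac1N\Z$. But the ramification index of $\ell$ in $L$ is $2,2,2,4$ respectively, and it divides $N$. So $v_\ell(\kappa)$ and $v_\ell(\rho)$ both lie in $\frac1N\Z$, a contradiction.

\emph{The case $N=20$.} The numbers $\kappa$, $\rho^{10}$ and $s(x)$ lie in the maximal abelian extension of $\Q$. The formula for $g_{20}^{10}$ then puts $5^{1/4}$ in that extension, which is false.

\emph{The case $N=24$.} Since $s(\frac1{12})=(3-\sqrt3)/\sqrt6$, we have
\[\kappa\bar\kappa=\bigl(2^{-7/3}6^{-1/2}\rho^2\bigr)\cdot(3-\sqrt3)\,s(\tfrac18)^2s(\tfrac5{24})^2.\]
The left side is totally positive because $L$ is a CM field. The factors outside the large parentheses are totally positive too. So $2^{-7/3}6^{-1/2}\rho^2$ is totally positive and has a rational power. All its conjugates are then equal, and it is rational. This gives $v_3(\rho)\in\frac14+\frac12\Z$. As $v_3(g_{24})=0$, the same holds for $v_3(\kappa)$. But $v_3(L^\times)=\frac12\Z$.
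\end{proof}

\begin{table}[ht]
\centering\small
\begin{tabular}{c|l|l|c|l}
 & $\alpha$ & $\kappa(\alpha)$ modulo $L^\times$ & Square in $L(t)$ & In $\Q(t)$\\ \hline
$E_1$ & $(3,2,4,3)_6$ & $\sqrt B\,A^{-2/3}$ & $V$ & $U$ cube\\
 & $(3,2,2,5)_6$ & $\sqrt B\,(4AB)^{-1/3}$ & $V$ & $4UV$ cube\\
 & $(9,6,10,11)_{18}$ & $\sqrt B\,(2^23^6A^5B)^{-1/9}$ & $V$ & $432UV^2$ ninth power\\ \hline
$E_2$ & $(1,1,1,1)_2$ & $\sqrt{-AB}$ & $-UV$ & \\
 & $(3,1,3,5)_6$ & $\sqrt{-AB}\,B^{-1/3}$ & $-UV$ & $V$ cube\\
 & $(5,2,4,9)_{10}$ & $\sqrt B\,(4AB)^{-2/5}$ & $V$ & $4UV$ fifth power\\
 & $(7,1,11,9)_{14}$ & $\sqrt{-AB}\,(A^2B)^{-1/7}$ & $-UV$ & $U^2V$ seventh power\\
 & $(9,10,6,11)_{18}$ & $\sqrt B\,(2^23^6A^3B)^{-1/9}$ & $V$ & $2^23^6U^3V$ ninth power\\
 & $(15,1,27,17)_{30}$ & $\sqrt{-AB}\,(3AB)^{-2/5}B^{-2/3}$ & $-UV$ & $3UV$ fifth power, $V$ cube
\end{tabular}
\medskip
\caption{Conditions for an orbit to contribute over $\Q$.}\label{tab:cond}
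\end{table}

\begin{proposition}\label{prop:cond}
An orbit in Table \ref{tab:cond} contributes if and only if the conditions in the last two columns hold. The orbit $(4,1,5,6)_8$ of $E_2$ contributes if and only if $4U^5V^6$ or $64U^5V^6$ is an eighth power in $\Q(t)$.
\end{proposition}

\begin{proof}
The third column follows from Table \ref{tab:gamma}, because $i\,s(x)=e^{\pi ix}-e^{-\pi ix}$ lies in $L$ for the values of $x$ that occur, including $s(\frac13)=\sqrt3$. A product of roots of rational numbers, of pairwise coprime orders, lies in $L$ only if each factor does. For odd $\ell\mid N$, a rational number with an $\ell$-th root in $L$ is an $\ell$-th power in $\Q$. Indeed its real root lies in $L$, so it is totally real, and hence rational.

This gives the stated conditions with $A,B$ in place of $U,V$. In the third row, note that $(2^23^6A^5B)^2$ equals $432AB^2$ up to a ninth power. The congruence $n\alpha_2+m\alpha_3\in\Z$ is in each row the corresponding condition on the exponents of $t$.

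For $N=8$ the requirement is that $8\mid5n+6m$ and that $64A^5B^6$ be an eighth power in $L$. Suppose that $\lambda\in L^\times$ and $\lambda^8\in\Q$. Then $\nu=\lambda\bar\lambda$ is totally positive with a rational power, so it is rational. Hence $\lambda^2=\nu\zeta$ with $\zeta\in\mu_8$. The root $\zeta$ is not primitive, since $\Q(\zeta_{16})$ is not multiquadratic. So $\sqrt\nu\in L$, and $\nu$ is a square or twice a square. Thus $\lambda^8=\nu^4$ lies in $\Q^{\times8}\cup16\Q^{\times8}$. Conversely $16=(\sqrt2)^8$.
\end{proof}

\begin{corollary}\label{cor:ranks}
The rank of $E_1(\Q(t))$ is $\#\cS\leq4$, with equality as described in Theorem \ref{thm:main}. The rank of $E_3(\Q(t))$ is at most $4$. The rank of $E_2(\Q(t))$ is at most $5$, and it is $5$ for $U=-2^{28}t^{70}$, $V=1$.
\end{corollary}

\begin{proof}
For $E_1$, Proposition \ref{prop:never} leaves the first three rows of Table \ref{tab:cond} and their images under $U\leftrightarrow V$. An element of $\Q(t)^\times$ is a square in $\Q(\zeta_6)(t)$, or in $\Q(\zeta_{18})(t)$, exactly when it is a quasi-square. So the rank is $\#\cS$.

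Let $u,v,e$ be the classes of $U,V,2$ in $\Q(t)^\times$ modulo cubes, written additively. Then $e\neq0$, and the six conditions imply
\[P:\ u=0,\quad P':\ v=0,\quad Q,Q':\ u+v=e,\quad R:\ v-u=e,\quad R':\ u-v=e.\]
In particular $R$ and $R'$ exclude each other. If $\#\cS\geq4$, then $\cS$ contains $Q$ or $Q'$, and also one of the other four points. This forces $(u,v)=(0,e)$ or $(e,0)$. So, up to symmetry, $\cS=\{P,Q,R,Q'\}$. Conversely the conditions of $P$ and $R$ imply $u+v=e$, which gives the case of equality.

The curve $E_3$ has six orbits, and the two with $N=12$ never contribute.

For $E_2$ there remain $W_0$ and the orbits with $N=2,6,8,10,14,18,30$. The terms $W_0$, $N=2$ and $N=8$ require $B>0$, $AB<0$ and $A>0$ respectively, so at most two of them occur. The orbits $6$ and $18$ exclude each other, as $V$ and $4V$ are not both cubes. The orbits $10$ and $30$ exclude each other, as $4UV$ and $3UV$ are not both fifth powers. With the orbit $14$, the rank is at most $2+1+1+1=5$. In the given example, $W_0$ and the orbits $2,6,10,14$ all contribute.
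\end{proof}

\subsection{Rational generators}
Let $E=E_1$ and $\Omega=\bigcup_d\Qb(t^{1/d})$. Every monomial has all its roots in $\Omega$. At each finite level, the fibres over the non-zero roots of $U+V$ have type $II$, so $E(\Omega)$ is torsion-free. Consequently a point is fixed by an automorphism of the group $E(\Omega)$ as soon as a non-zero multiple of it is fixed. In particular $E(\Q(t))$ is saturated in $E(\Omega)$.

By symmetry we may assume that $R'\notin\cS$. Choose the roots $a,a',b,c$ in $\Omega$, taking them in $\Q(t)$ whenever possible, and use the same $b$ for $Q$ and $Q'$. This defines five points $P,Q,R,P',Q'\in E(\Omega)$. For $R$, note that $w=3p^2q$ and $U=-288pq^5$, and that
\[(p^3+3p^2q+12pq^2-8q^3)^2=(p^2+2pq+4q^2)^3-288pq^5+9p^4q^2.\]

\begin{lemma}\label{lem:glue}
The points $P-Q$, $P-R$ and $P'-Q'$ lie in $\theta E(\Omega)$. The point $Q+Q'$ lies in $2E(\Omega)$.
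\end{lemma}

\begin{proof}
The points $S_\pm=(\pm2ww'/b,\ w'\pm w)$ lie on $E$. The addition law gives $x(S_+-S_-)=U/b$ and $x(S_++S_-)=V/b$. So $Q=\pm(S_+-S_-)$ and $Q'=\pm(S_++S_-)$, which proves the last claim.

Let $\delta^2=U+V$ and $\Omega'=\Omega(\delta)$. The kernel of $\theta$ is $\{O,(0,\pm\delta)\}$. The descent map of this isogeny is the homomorphism $E(\Omega')\to\Omega'^\times/\Omega'^{\times3}$ given away from the kernel by $Z\mapsto y(Z)+\delta$. Its kernel is $\theta E(\Omega')$; see \cite[Exercise 10.1]{Si}. Expanding, one finds
\begin{gather*}
(w+\delta)(y(P)+\delta)=U,\qquad(w+\delta)(y(Q)+\delta)=\frac{(w+\delta)^3}{2w},\\
(w+\delta)(y(R)+\delta)=\frac{(w+\delta+12pq^2)^3}{36pq^2}.
\end{gather*}
The right sides are cubes in $\Omega'$. So $P-Q$ and $P-R$ lie in $\theta E(\Omega')$. If $Z\in E(\Omega)\cap\theta E(\Omega')$, taking traces gives $2Z\in\theta E(\Omega)$. Since $3Z=-\theta^2Z$, we get $Z\in\theta E(\Omega)$. The case of $P'-Q'$ is symmetric.
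\end{proof}

\begin{proposition}\label{prop:sat}
The points $P,Q,R,P',Q'$ are independent over $\cO$. The saturation $\Lambda$ of their $\cO$-span in $E(\Omega)$ is generated over $\cO$ by them and by
\[\frac{P-Q}\theta,\qquad\frac{P-R}\theta,\qquad\frac{P'-Q'}\theta,\qquad\frac{Q+Q'}2.\]
\end{proposition}

\begin{proof}
Put $z=U/V$ and $\tau=z^{1/18}$. Scaling by a cube root of $w$ identifies $E$ over $\Omega$ with $y^2=x^3+z+1$. Let $\Lambda_d$ be the group of points of this curve over $\Qb(z^{1/d})$. It is saturated in $E(\Omega)$. For $d=6$ and $d=18$ all fibres are irreducible, so a non-zero point $Z\in\Lambda_d$ has height $d/3+2(Z\cdot O)$. Moreover $\Lambda_6$ is the unimodular lattice of rank $8$. For these facts see \cite{Sh90}.

With $*$ standing for non-zero constants, our points become
\begin{gather*}
P=(*\tau^6,-1),\qquad Q=(*\tau^{12},1+\tfrac12\tau^{18}),\qquad P'=(*,*\tau^9),\qquad Q'=(*\tau^{-6},*\tau^9+*\tau^{-9}),\\
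R=(*\tau^{-4}+*\tau^2+*\tau^8,\ *\tau^{-6}+1+*\tau^6+*\tau^{12}).
\end{gather*}
The substitution $\phi:\tau\mapsto\zeta_{18}\tau$ is an $\cO$-linear isometry of $\Lambda_{18}$. It multiplies $P,Q,P',Q'$ by $\omega,\omega^2,-1,-\omega^2$, and $\phi^6R=\omega^2R$. So the five points are independent, and their $\cO$-spans are orthogonal.

In $\Lambda_6$ the points $P,P',Q,Q'$ have heights $2,2,4,4$. Their $\cO$-span has discriminant $3\cdot3\cdot12\cdot12$, hence index $36$. Adjoining $(P-Q)/\theta$, $(P'-Q')/\theta$ and $(Q+Q')/2$ enlarges this $\cO$-module by the index $3\cdot3\cdot4=36$. So we obtain all of $\Lambda_6$.

In $\Lambda_{18}$, the section $R$ meets $O$ twice at $\tau=0$ and once at $\tau=\infty$, so its height is $12$. Non-zero points have height at least $6$, and non-zero non-units of $\cO$ have norm at least $3$. Hence $\Lambda_{18}\cap\Q(\omega)R=\cO R$. Now let $Z\in\Lambda\subset\Lambda_{18}$, and let $\lambda\in\Q(\omega)$ be the coefficient of $R$ in $Z$. Then $(1-\phi^6)Z=(1-\omega^2)\lambda R$, so $\theta\lambda\in\cO$. Adding an $\cO$-multiple of $(P-R)/\theta$ makes $\lambda=0$, and then $Z\in\Lambda_6$.
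\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Corollary \ref{cor:ranks}, only the generators remain. Let $X\in\cS$. Then $x(X)\in\Q(t)$, and $y(X)$ lies in $w\Q(t)$, or in $w'\Q(t)$ for a primed point. When $\widetilde X=\theta X$, complex conjugation changes the signs of both $X$ and $\theta$. So $\widetilde X\in E(\Q(t))$ in all cases. These points are independent and their number is the rank. Hence $E(\Q(t))$ consists of the combinations $Z=\sum_{X\in\cS}r_X\widetilde X$, with $r_X\in\Q$, that lie in $\Lambda$. Put $r_X=0$ for $X\notin\cS$.

We test the condition $Z\in\Lambda$ one prime at a time, using Proposition \ref{prop:sat}. At primes $\ell\geq5$ all $r_X$ must be integral.

At $3$, the coefficients of $P,Q,R$ must lie in $\theta^{-1}\cO$ and have integral sum. If $V$ is a square, the coefficients are the rational numbers $r_X$, and the condition is that they be integral. If $-3V$ is a square, the coefficients are $\theta r_X$, and the condition is that the $3r_X$ and $r_P+r_Q+r_R$ be integral. The same applies to $P',Q'$.

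At $2$ we have $\theta\equiv1$. The condition is that $r_P$, $r_R$, $r_{P'}$, $2r_Q$ and $r_Q-r_{Q'}$ be integral.

These conditions define exactly the group generated by the points (1)--(4).
\end{proof}

\section{The rank of an arbitrary equation with four terms}\label{sec:four}

We reduce Theorem \ref{thm:four} to surfaces with three singular fibres. Over an algebraically closed field, a reduction of this kind is due to Heijne and Kloosterman \cite{HK}. The use of characters of multiplicity one in a Kummer tower goes back to Stiller \cite{St} and Fastenberg \cite{Fa}.

\begin{proposition}\label{prop:three}
Let $E$ be an elliptic curve over $\Q(z)$ whose only point of bad reduction on $\Gm$ is $z_0\in\Q^\times$. Suppose that $j(E)\in\{0,1728\}$, or that the reduction at $z_0$ is multiplicative. Then $\rk E(\Q(z^{1/n}))\leq5$ for all $n\geq1$.
\end{proposition}

\begin{proof}
We may assume that $12\mid n$. Put $z=t^n$ and $W=E(\Qb(t))\otimes\Q$. The group $\mu_n$ acts on $W$ through $t$. If $j=0$ or $1728$, put $r=6$ or $4$, and let $\mu_r\times\mu_n$ act instead, with $\mu_r$ the automorphism group of $E$. Suppose that each character of the acting group occurs at most once in $W\otimes\C$. Then each Galois orbit of characters cuts out a line over a cyclotomic field, with a semilinear action of $G_\Q$. By Lemma \ref{lem:semi}, the rank over $\Q(t)$ is at most the number of orbits.

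\smallskip
\emph{Case 1: $j=0$ or $1728$.} Over $\Q(t)$ the curve is
\[y^2=x^3+c(t^n-z_0)^e\qquad\text{or}\qquad y^2=x^3+c(t^n-z_0)^ex,\]
with $c\in\Q^\times$ and $1\leq e<r$. If $e=1$, apply Corollary \ref{cor:ranks}. Let $e\geq2$.

Let $C$ be the curve with function field $\Qb(t,h)$, where $h=(t^n-z_0)^{e/r}$. The substitution $(x,y)\mapsto(x/h^2,y/h^3)$ turns $E$ into a constant curve $E_0$. A point $Z$ thus gives a morphism $f_Z:C\to E_0$. If $f_Z$ is constant, its value is fixed by a non-trivial automorphism of $E_0$, and $Z$ is torsion. So $d$ points that are independent over $\Q(\zeta_r)$ give a surjection $\operatorname{Jac}(C)\to E_0^d$. It follows that $Z\mapsto f_Z^*(dx/y)$ embeds $W\otimes_{\Q(\zeta_r)}\C$ in the space of holomorphic forms on $C$ that lie in $h\,\C(t)\,dt$. This space has the basis
\[\frac{t^l\,h}{t^n-z_0}\,\frac{dt}t,\qquad0<\frac ln<1-\frac er.\]
Hence all multiplicities are at most one.

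If the character $l$ occurs in $W\otimes_{\Q(\zeta_r)}\C$, so does $ul$ for each $u\equiv1\pmod r$ prime to $n$. Thus $\beta=-l/n$ satisfies $\langle u\beta\rangle>2/r$ for all these $u$. By (H1), $\beta$ comes from Table \ref{tab:orbits}. For $r=6$ the stronger inequality leaves the five orbits of $\frac12,\frac23,\frac56,\frac5{12},\frac{11}{30}$. For $r=4$ it leaves the two orbits of $\frac34,\frac7{12}$. So the rank is at most $5$.

\smallskip
\emph{Case 2: multiplicative reduction at $z_0$.} Take an equation $y^2=x^3+a_4x+a_6$ that is minimal over $\Q[z]$. Its discriminant is a constant times $z^\nu(z-z_0)^e$. Let $e_0,e_\infty\geq0$ be the orders of the poles of $j$ at $0,\infty$, and put
\[b_0=\frac{\nu-e_0}{12},\qquad b_\infty=\frac{\nu+e+e_\infty}{12},\qquad\text{so that}\quad b_\infty-b_0=\frac{\deg j}{12}.\]
Kodaira's table of fibres shows the following for $v\in\{0,\infty\}$. The local monodromy at $v$ has eigenvalues $\exp(\pm2\pi ib_v)$, and $12b_v\not\equiv\pm1\pmod6$. If $12b_v\equiv\pm2\pmod6$ then $j(v)=0$, and if $12b_v\equiv3\pmod6$ then $j(v)=1728$.

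Suppose first that $\deg j=1$. Then $12b_0$ and $12b_\infty$ are consecutive integers, so $\{j(0),j(\infty)\}=\{0,1728\}$. Hence $4a_4^3/(27a_6^2)=j/(1728-j)$ is a constant times $z^{\pm1}$. By semistability, $a_4$ and $a_6$ have no common zero on $\Gm$. So both are monomials, the curve is of the form $E_2$, and Corollary \ref{cor:ranks} applies.

Now let $\deg j\geq2$. Let $\pi:\mathcal E\to\mathbb P^1$ be the complex elliptic surface over the $t$-line, which is semistable because $12\mid n$. The space $H=H^1(\mathbb P^1,R^1\pi_*\C)$ is the orthogonal complement in $H^2(\mathcal E,\C)$ of the zero section and the fibre components. It contains $H^{2,0}(\mathcal E)$, and $W\otimes\C$ embeds in its $(1,1)$-part \cite{CZ,Sh90}.

Decompose $H=\bigoplus H_\beta$ under $\mu_n$, with $\beta\in\frac1n\Z/\Z$. The space $H_\beta$ is the parabolic cohomology of the rank two local system of $E$ on the $z$-line, twisted by the Kummer character of $z^\beta$. This local system is irreducible, since $j$ is not constant. Its Euler characteristic gives
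\[\dim H_\beta=d_0+d_{z_0}+d_\infty-4,\]
where $d_v\leq2$ is the codimension of the invariants of the local monodromy at $v$. Here $d_{z_0}=1$. So $\dim H_\beta\leq1$, and $H_\beta=0$ for $\beta=b_0$ and $\beta=b_\infty$.

The minimal differentials at $t=0$ and $t=\infty$ are $t^{nb_0}dx/y$ and $t^{nb_\infty}dx/y$. So $t^{n\beta}\frac{dt}t\wedge\frac{dx}y$ is holomorphic on $\mathcal E$ for $b_0<\beta<b_\infty$, and then $H_\beta$ has type $(2,0)$. If one character of order $d$ occurs in $W\otimes\C$, all of them do. Therefore no reduced fraction with denominator $d$ lies in $[b_0,b_\infty]$.

This interval has length at least $\frac2{12}$, and $12b_v\not\equiv\pm1\pmod6$. So, up to sign and translation by $\Z$, it contains one of $[0,\frac16]$, $[\frac13,\frac12]$, $[\frac16,\frac13]$.
\begin{itemize}
\item For $[0,\frac16]$ we get $d\in\{2,3,4,5\}$.
\item For $[\frac13,\frac12]$, the substitution $\beta\mapsto\frac12-\beta$ gives $d\in\{1,4,6,10\}$.
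\item For $[\frac16,\frac13]$, criterion (H2) and Table \ref{tab:orbits} give $d\in\{1,2,5,6,8,9,12,14,20,21,30\}$. The fractions $\frac15,\frac16,\frac29,\frac3{14},\frac4{21},\frac7{30}$ lie in the interval, which leaves $d\in\{1,2,8,12,20\}$.
\end{itemize}
In each case there are at most five orbits.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:four}]
The example was treated in Corollary \ref{cor:ranks}. The rank of a non-constant elliptic curve over $\Qb(t)$ is at most the degree of its conductor minus $4$, by the Shioda--Tate formula. So $J$ has rank $0$ if it has good reduction on all of $\Gm$. Assume that it does not.

Write $F=\sum_{i=0}^3c_it^{e_i}x^{a_i}y^{b_i}$ with $c_i\in\Q^\times$, and put $v_i=(a_i,b_i)$. These points are not all collinear, since the genus is one. So there is a primitive vector $\gamma\in\Z^4$, unique up to sign, with $\sum\gamma_i=0$ and $\sum\gamma_iv_i=0$. Fix the sign so that $n=\sum e_i\gamma_i\geq0$. Choose integers $h_i$ with $\sum h_i\gamma_i=1$, and consider
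\[C_z:\ \sum_iw_i=0,\qquad w_i=c_iz^{h_i}x^{a_i}y^{b_i}.\]
The vector $(e_i-nh_i)$ is orthogonal to $\gamma$. It is therefore a rational combination of $(1,1,1,1)$, $(a_i)$ and $(b_i)$. So after replacing $t$ by some power $t^M$, and multiplying $F,x,y$ by powers of $t$, our curve becomes $C_z$ with $z=t^{Mn}$. This base change is \'etale over $\Gm$, so our assumption gives $n>0$. It also shows that the Jacobian $E$ of $C_z$ over $\Q(z)$ has bad reduction somewhere on $\Gm$. It suffices to check the hypotheses of Proposition \ref{prop:three} for $E$.

Close up $C_z$ in the toric surface of the polygon $\Delta$ spanned by the $v_i$. For $z\in\C^\times$ and a face $\Phi$ of $\Delta$, possibly a vertex or $\Delta$ itself, call $C_z$ \emph{degenerate on} $\Phi$ if
\[\sum_{v_i\in\Phi}w_i=0,\qquad\sum_{v_i\in\Phi}w_iv_i=0\]
at some point of the torus. The closure is smooth along the orbit of every face on which it is not degenerate. If it is degenerate on $\Phi$, then the vector $(w_i)_{v_i\in\Phi}$, extended by zeros, is proportional to $\gamma$. So $\{i:v_i\in\Phi\}$ is the support of $\gamma$, and $\prod_{\gamma_i\neq0}(w_i/\gamma_i)^{\gamma_i}=1$. The last equation says that
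\[z=z_0:=\prod_{\gamma_i\neq0}(\gamma_i/c_i)^{\gamma_i}\in\Q^\times.\]
Thus $z_0$ is the only bad point on $\Gm$. We show that either $j(E)\in\{0,1728\}$ or the fibre at $z_0$ has only nodes. In the second case the reduction is semistable, hence multiplicative.

\emph{The support of $\gamma$ has four elements.} All singular points lie in the torus. At such a point the Hessian in logarithmic coordinates is a non-zero multiple of $\sum\gamma_iv_iv_i^{T}$. If $\xi$ is in its kernel, then $(\gamma_i(v_i\cdot\xi))_i$ is an affine relation among the $v_i$, so it is a multiple of $\gamma$. Then $v_i\cdot\xi$ is independent of $i$, and $\xi=0$. So the singular points are nodes.

\emph{The support has three elements.} These give three distinct collinear points. A monomial change of coordinates brings $C_z$ to the form $y^r=f_z(x)$, where $f_z$ is a Laurent trinomial and $r\geq2$. Singular points can occur only at multiple non-zero roots of $f_z$, and these have multiplicity $2$. If $r=2$ they are nodes. If $r\geq3$, the generic curve has the automorphism $y\mapsto\zeta_ry$, with a fixed point above each non-zero root of $f_z$. Hence $j(E)\in\{0,1728\}$.

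\emph{The support has two elements.} Then two of the $v_i$ coincide. The generic curve is the preimage of a line under an isogeny of tori. Geometrically it is a Galois cover of $\mathbb P^1$ branched over at most three points. Since its genus is one, the Riemann--Hurwitz formula gives a ramification index at least $3$. Again $j(E)\in\{0,1728\}$.
\end{proof}

\end{document}
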